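# Stability of Fermi systems with many resonant channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ground state energies are bounded for Fermi gases with $\nu=2m$ internal states and infinite scattering length in $r$ pair channels. The ratio $z=r/m$ is the mean number of resonant partners of a particle. For generic channels with $z$ below an absolute constant $z_0>0$, the gas is proved stable for all particle numbers. Its energy per particle lies between two positive multiples of the Fermi energy, uniformly in $\nu$ and in the range of the interaction. The proof covers attractive atom-dimer exchange, which is absent in the two-component gas. In the lattice model used here, every gas with $z\ge1.39$ collapses. The critical number of resonant partners is therefore finite and nonzero however many states there are.

## I. INTRODUCTION

Cold atomic gases and dilute neutron matter can have scattering lengths far longer than the interparticle distance, while the range $R$ of the force is much shorter. Heiselberg [1] studied this intermediate density region for $\nu$ components. His ladder resummation gave

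$$E/N\simeq E_F\,(3/5-0.40\,z),\qquad z=\nu-1. \tag{1}$$

It predicts an energy proportional to $E_F$, and collapse when the number $z$ of resonant partners exceeds about $1.5$.

The two-component gas is now well understood. Simulations and experiments give $E/N\simeq0.37\times\frac35E_F$ [2]. Moser and Seiringer proved stability for $N+1$ and $2+2$ particles [3]. Goto [4] recently proved it for all particle numbers at equal masses, using Lieb's spin-reflection positivity [5]. If all pairs among $\nu\ge3$ states are resonant, three particles already collapse [6]. Trapped gases with various sets of resonant pairs were examined in Ref. [7].

A resonance may also couple to superpositions of pair states, and $z$ then takes fractional values. A single channel, as in the large-$N$ models of Ref. [8], has an energy bounded below by that of independent two-component gases. Exchange between a dimer and a third particle is then repulsive. With several channels the exchange can be attractive, and the interaction is in general not reflection positive. I know of no earlier many-body stability proof for this situation.

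It will be shown that generic channels give a stable gas with $E/N$ of order $E_F$ whenever $z\le z_0$. The number of channels may thus grow in proportion to $\nu$. The constant $z_0$ is very small and is not evaluated. The numerical value of the two-component energy is not improved.

The paper is organized as follows. Sec. II defines the model and states a stability criterion involving a single site. Sec. III proves the criterion. Sec. IV verifies it for generic channels and locates the collapse. Sec. V treats finite scattering lengths, and Sec. VI is a summary.

## II. RESONANT CHANNELS AND EXCHANGE

Consider two species $\uparrow,\downarrow$ of equal mass $M$, each with $m$ internal states, on a cubic lattice of spacing $R$. Units are $R=\hbar^2/2M=1$, so the zero-range limit is the limit of low density. The kinetic energy $T$ has dispersion $\epsilon(k)=\sum_{l=1}^3(2-2\cos k_l)$.

The resonant channels form an $r$-dimensional space $\mathcal R$ of complex $m\times m$ matrices, with a basis $\Phi^A$ obeying ${\rm tr}\,\Phi^{A\dagger}\Phi^B=\delta_{AB}$. The Hamiltonian is

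$$H=T-U\sum_{x,A}B_A^\dagger(x)B_A(x),\qquad B_A=\sum_{ij}\bar\Phi^A_{ij}\,c_{j\downarrow}c_{i\uparrow}. \tag{2}$$

Every channel has infinite scattering length when

$$\frac1U=\int\frac{d^3k}{(2\pi)^3}\frac1{2\epsilon(k)},\qquad U=7.9135\ldots \tag{3}$$

If each channel is a simple pair of states, $z=r/m$ is the mean number of resonant partners of a state.

Let $a_i,b_j$ ($i,j=1,\dots,m$) be any two sets of fermion modes. For an array $v$ of Fock vectors, write $|v|^2$ for the sum of their squared norms. Define

$$(L\chi)_i=\sum_{A,j}\Phi^A_{ij}\,b_j^\dagger\chi_A .$$

The column of pair operators is then $B=L^\dagger a$, and

$$L^\dagger L=1+X,\qquad X_{AB}=-\sum_{jl}(\Phi^{A\dagger}\Phi^B)_{jl}\,b_l^\dagger b_j .$$

The operator $X$ describes exchange between a dimer and the surrounding particles. With $Y=\sum_{AB}B_A^\dagger X_{AB}B_B$, expanding the square gives

$$|a\Psi|^2-|B\Psi|^2=|a\Psi-LB\Psi|^2-\langle Y\rangle . \tag{4}$$

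For two components $X=-b^\dagger b\le0$. Equation (4) then expresses the $G$ condition on reduced density matrices [9].

Positive eigenvalues of $X$ are attractive. They occur, for example, if $\Phi^1v=0$ and $\Phi^{1\dagger}\Phi^2v\ne0$ for some vector $v$. Indeed, take one extra particle with amplitudes $\bar v$ and $\bar w$ in channels 1 and 2. The expectation of $X$ is $-|\Phi^2w|^2-2{\rm Re}\langle w,\Phi^{1\dagger}\Phi^2v\rangle$, which is positive for a suitable small $w$.

Attraction will be allowed under two conditions, where $N_b=\sum_jb_j^\dagger b_j$:

$$X\le K\,(N_b/m)^{2/5}, \tag{A}$$

$$Y\le\eta\,m . \tag{B}$$

Both are also required with the species interchanged, $\Phi\to-\Phi^T$. They are inequalities between finite matrices and hold for any choice of orbitals.

**Theorem 1.** *For each $K\ge1$ there are $\eta,c>0$, independent of $m$ and $r$, such that (A) and (B) imply*

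$$\langle H\rangle\ge c\,m^{-2/3}\sum_x\rho(x)^{5/3} \tag{5}$$

*in every normalized $N$-particle state with density $\rho(x)$.*

## III. GROUND STATE ENERGIES

The energy is first written as a sum of squares minus an exchange term. The squares are then shown to control the exchange, by comparing different length scales. In this section $\lesssim$ and $\asymp$ allow constants that depend only on $K$.

### A. Decomposition into length scales

Fix a site $x$ and introduce the orbitals

$$\phi_t=e^{-t\epsilon}\delta_x,\qquad \psi_t=\epsilon\phi_t=-\partial_t\phi_t .$$

Put $s=1+t$. Since $4k^2/\pi^2\le\epsilon\le k^2$,

$$\|\phi_t\|^2\asymp s^{-3/2},\qquad\|\psi_t\|^2\asymp s^{-7/2},\qquad \omega_s\equiv\frac{\|\psi_t\|}{\|\phi_t\|}\asymp\frac1s .$$

Let $\alpha^\sigma_s$ and $\beta^\sigma_s$ be the columns of $m$ annihilators of species $\sigma$ in the normalized orbitals $\psi_t$ and $\phi_t$.

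Apply the definitions of Sec. II with $a=\alpha^\sigma_s$ and $b=\beta^{-\sigma}_s$, using $-\Phi^T$ for $\sigma=\downarrow$. Call the resulting operators $L^\sigma_s$, $Y^\sigma_s$ and $\pi^\sigma_s=L^{\sigma\dagger}_s\alpha^\sigma_s$. By (A) and the Pauli principle, any array $v$ obeys

$$|Lv|\lesssim|v|,\qquad|\pi v|\lesssim|\alpha v|,\qquad|\alpha v|\le\sqrt m\,|v| . \tag{6}$$

Integrating the $t$ derivative of $c_\downarrow(\phi_t)c_\uparrow(\phi_t)$ gives

$$B(x)=\sum_\sigma\int_0^\infty dt\,\|\phi_t\|^2\,\omega_s\pi^\sigma_s .$$

Equation (3) states that $U\int_0^\infty dt\,\|\phi_t\|^2=1$. Hence $\chi=\frac U2B(x)\Psi$ is a weighted average of the arrays $\omega_s\pi^\sigma_s\Psi$.

Define the deviations

$$d^\sigma_s=\pi^\sigma_s\Psi-\chi/\omega_s,\qquad u^\sigma_s=\alpha^\sigma_s\Psi-L^\sigma_s\pi^\sigma_s\Psi . \tag{7}$$

The variance identity for this average reads

$$U|B(x)\Psi|^2=2\sum_\sigma\int dt\,\|\psi_t\|^2\left(|\pi^\sigma_s\Psi|^2-|d^\sigma_s|^2\right).$$

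Since $2\int_0^\infty dt\,\epsilon^2e^{-2t\epsilon}=\epsilon$, the kinetic energy is

$$\langle T\rangle=2\sum_{x,\sigma}\int dt\,\|\psi_t\|^2|\alpha^\sigma_s\Psi|^2 .$$

Combining these with Eq. (4) yields the exact relation $\langle H\rangle=\sum_xh_x$, where

$$h_x=2\sum_\sigma\int dt\,\|\psi_t\|^2\left(|u^\sigma_s|^2+|d^\sigma_s|^2-\langle Y^\sigma_s\rangle\right). \tag{8}$$

The remaining estimates are made at one site. Set

$$\|v_s\|_*^2=\int_1^\infty ds\,s^{-7/2}|v_s|^2,\qquad D=\sum_\sigma\left(\|u^\sigma_s\|_*^2+\|d^\sigma_s\|_*^2\right).$$

For $\lambda\ge1$, a change of variable gives

$$\|v_{\lambda s}\|_*\le\lambda^{5/4}\|v_s\|_* . \tag{9}$$

Eliminating $\chi$ between two scales gives, for any $\sigma,\sigma'$,

$$\pi^\sigma_s\Psi=\kappa_s\,\pi^{\sigma'}_{\lambda s}\Psi+\delta_s,\qquad\kappa_s\asymp\lambda^{-1},\qquad\|\delta_s\|_*\lesssim\lambda^{1/4}\sqrt D . \tag{10}$$

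Here $\kappa_s=\omega_{\lambda s}/\omega_s$ and $\delta_s=d^\sigma_s-\kappa_sd^{\sigma'}_{\lambda s}$.

### B. Two particles of the same species

Fix $\sigma$ and omit it. The quantity

$$A_\lambda=m^{-1/2}\|\alpha_{\lambda s}\alpha_s\Psi\|_*$$

measures the presence of two like particles, and it is finite by Eq. (6).

The operator $L_s$ creates only the other species, so it anticommutes with $\alpha_{\lambda s}$. Applying $\alpha_{\lambda s}$ to the definition of $u_s$ and using Eq. (6),

$$A_\lambda\lesssim\sqrt D+m^{-1/2}\|\alpha_{\lambda s}\pi_s\Psi\|_* . \tag{11}$$

Now insert Eq. (10) with $\sigma'=\sigma$. Pair annihilators commute with $\alpha$, so $|\alpha_{\lambda s}\pi_{\lambda s}\Psi|\lesssim|\alpha_{\lambda s}\alpha_{\lambda s}\Psi|$. Equation (9) then gives

$$A_\lambda\lesssim\lambda^{1/4}\left(A_1+\sqrt D\right). \tag{12}$$

Next take Eq. (11) at $\lambda=1$ and insert Eq. (10) with a general $\lambda$. Since $|\alpha_s\pi_{\lambda s}\Psi|\lesssim|\alpha_{\lambda s}\alpha_s\Psi|$,

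$$A_1\lesssim\lambda^{1/4}\sqrt D+\lambda^{-1}A_\lambda\lesssim\lambda^{1/4}\sqrt D+\lambda^{-3/4}A_1 .$$

A large fixed $\lambda$ absorbs the last term. Thus $A_1\lesssim\sqrt D$, and Eq. (12) becomes

$$A_\lambda\lesssim\lambda^{1/4}\sqrt D\qquad(\lambda\ge1). \tag{13}$$

This is an inequality of Hardy type, with a constant independent of $m$.

It extends to the orbitals $\phi_t$. The identity $\phi_t=\int_t^\infty\psi_{t'}dt'$ expresses $\beta_s$ as an integral of $\alpha_{\mu s}$ over $\mu\ge1$, with weight $\asymp\mu^{-7/4}d\mu$. For $1\le\mu\le\mu'$, Eqs. (9) and (13) give

$$m^{-1/2}\|\alpha_{\mu s}\alpha_{\mu's}\Psi\|_*\lesssim\mu\,\mu'^{1/4}\sqrt D .$$

Minkowski's inequality therefore yields

$$m^{-1/2}\|\beta_s\alpha_{\lambda s}\Psi\|_*\lesssim\sqrt D\left[\lambda^{1/4}\!\int_1^\lambda\!\frac{d\mu}{\mu^{3/4}}+\lambda\!\int_\lambda^\infty\!\frac{d\mu}{\mu^{3/2}}\right]\lesssim\lambda^{1/2}\sqrt D . \tag{14}$$

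One more integration, with weight $\lambda^{-7/4}d\lambda$, gives

$$m^{-1/2}\|\beta_s\beta_s\Psi\|_*\lesssim\sqrt D . \tag{15}$$

### C. The exchange energy

Consider $Y^\uparrow_s$; the other species is treated identically. Let $N_b$ count the particles in the modes $\beta^\downarrow_s$, and put $n=N_b/m$. The operator $Y^\uparrow_s$ commutes with $N_b$ and vanishes for $N_b\le1$.

Fix $0<\theta<1$. Use (A) in the sectors with $n\le\theta$ and (B) in the others. Since $2/5-3/8=1/40$,

$$\langle Y^\uparrow_s\rangle\le K\theta^{1/40}\,|n^{3/16}\pi^\uparrow_s\Psi|^2+\frac{2\eta}{\theta^2m}\,|\beta^\downarrow_s\beta^\downarrow_s\Psi|^2 . \tag{16}$$

The second term uses $N_b(N_b-1)\ge\theta^2m^2/2$, which holds when $N_b\ge2$ and $n>\theta$. It is controlled by Eq. (15).

For the first term, let $Q_j$ project on $8^{-j-1}<n\le8^{-j}$, for $j\ge0$. Then

$$|Q_jv|^2\le8^{j+1}|\beta^\downarrow_sv|^2/m .$$

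Apply Eq. (10) with $\sigma'=\downarrow$ and $\lambda=4^j$. By Eq. (6), $|\beta^\downarrow_s\pi^\downarrow_{\lambda s}\Psi|\lesssim|\beta^\downarrow_s\alpha^\downarrow_{\lambda s}\Psi|$. Equation (14) then gives

$$\|Q_j\pi^\uparrow_s\Psi\|_*\lesssim\left(\lambda^{-1}8^{j/2}\lambda^{1/2}+\lambda^{1/4}\right)\sqrt D\lesssim2^{j/2}\sqrt D .$$

Consequently

$$\|n^{3/16}\pi^\uparrow_s\Psi\|_*^2\lesssim\sum_{j\ge0}2^{-9j/8}\,2^jD\lesssim D .$$

Inserting these bounds in Eq. (8),

$$h_x\ge\left[c_1-C_1\left(\theta^{1/40}+\eta\theta^{-2}\right)\right]D ,$$

where $c_1,C_1>0$ depend only on $K$. Choosing first $\theta$ and then $\eta$ small gives

$$h_x\gtrsim D\ge0 . \tag{17}$$

This proves stability.

### D. Intermediate densities

It remains to compare $D$ with the density. The splitting at a density-dependent scale follows the idea of Rumin [10].

Averaging $|\chi|\le\omega_s(|\pi_s\Psi|+|d_s|)$ over $\tau\le s\le2\tau$ gives, for any $\tau\ge1$,

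$$|\chi|^2\lesssim\tau^{1/2}D+\tau^{-3}\int_\tau^{2\tau}ds\,|\alpha_s\Psi|^2\lesssim\tau^{1/2}D+m\tau^{-2} . \tag{18}$$

Equations (6) and (7) also give $|\alpha_s\Psi|\lesssim|u_s|+|d_s|+s|\chi|$.

Write $\delta_x=\phi_{\tau-1}+\int_0^{\tau-1}\psi_t\,dt$. For each species, the Cauchy-Schwarz inequality and Eq. (18) give

$$|c_\sigma(x)\Psi|\lesssim\sqrt m\,\tau^{-3/4}+\int_1^\tau ds\,s^{-7/4}|\alpha^\sigma_s\Psi|\lesssim\sqrt m\,\tau^{-3/4}+\sqrt{\tau D} .$$

Thus $\rho(x)\le C(m\tau^{-3/2}+\tau D)$ for some $C\ge1$. The choice $\tau=(2Cm/\rho)^{2/3}$ is allowed because $\rho\le2m$. It gives $D\gtrsim m^{-2/3}\rho^{5/3}$, which with Eq. (17) completes the proof of Theorem 1.

For a gas of mean density $\rho=\nu k_F^3/6\pi^2$, convexity turns Eq. (5) into a lower bound on $E/N$. The filled Fermi sea supplies an upper bound. In the thermodynamic limit, for $k_FR\le\pi$,

$$c'E_F\le E/N\le\tfrac35E_F , \tag{19}$$

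with $c'>0$ independent of $\nu$ and $k_FR$.

## IV. PHASE DIAGRAM

**Theorem 2.** *There are absolute constants $z_0,c,C>0$ with the following properties.*

*(i) If $1\le r\le z_0m$ and $\mathcal R$ is uniformly random, Eqs. (5) and (19) hold with probability at least $1-C/m$.*

*(ii) If $z\ge1.39$, every $\mathcal R$ has states of arbitrarily low mean density with $E/N\le(4.87-3.52z)\,\hbar^2/2MR^2<0$.*

### A. Collapse

Put all $2m$ states in one normalized orbital $\varphi$. The energy is

$$E/N=\langle\varphi,\epsilon\varphi\rangle-\tfrac12Uz\sum_x|\varphi(x)|^4 .$$

Take amplitudes proportional to $1$ on one site and $1/10$ on its six neighbours. Then $\langle\epsilon\rangle=5.16/1.06$ and $\sum|\varphi|^4=1.0006/1.1236$. Widely separated copies of this cluster prove (ii).

The same formula applies to SU($\nu$) with $z=\nu-1$. The number $1.39$ belongs to the lattice model and is not universal.

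### B. A bound on the single-site exchange

Condition (B) follows by anticommuting cubic operators, a device of Bell also used by Christiansen [11]. Let $\Pi_{ij,kl}=\sum_A\Phi^A_{ij}\bar\Phi^A_{kl}$ and define

$$J_{ik}=\sum_{jl}\Pi_{ij,kl}\,b_j^\dagger b_l,\qquad I_{il}=\sum_{jk}\Pi_{ij,kl}\,b_j^\dagger a_k .$$

The operators $O_i=(LB)_i=\sum_kJ_{ik}a_k$ obey $\sum_iO_i^\dagger O_i=\sum_AB_A^\dagger B_A+Y$. Their anticommutator is

$$\sum_i\{O_i^\dagger,O_i\}=\sum_{ik}J_{ik}J_{ik}^\dagger+\sum_{ikk'}a_{k'}^\dagger a_k\,[J_{ik'}^\dagger,J_{ik}] .$$

The commutator has two contractions. Since $\Pi^2=\Pi$, the first gives $\sum_AB_A^\dagger B_A$. The second gives

$$-\sum\Pi_{ij,kl}\bar\Pi_{ij',k'l}\,a_{k'}^\dagger a_kb_j^\dagger b_{j'}=\sum_{il}I_{il}I_{il}^\dagger-\sum_{ikl}e_{ikl}^\dagger e_{ikl},$$

where $e_{ikl}=\sum_j\bar\Pi_{ij,kl}b_j$. Hence $Y\le\sum JJ^\dagger+\sum II^\dagger$.

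The coefficient matrices of $J$ and $I$ are

$$W_1=\sum_A\Phi^A\otimes\bar\Phi^A,\qquad W_2=\sum_A\Phi^A\otimes\Phi^{A\dagger}.$$

Each acts on a column of $m^2$ operators of norm at most one. Therefore

$$Y\le m^2\left(\|W_1\|^2+\|W_2\|^2\right). \tag{20}$$

For many channels it is better to separate the term $(z/m)\delta_{ik}N_b$ from $J_{ik}$. With $W_1'=W_1-(z/m)\delta_{ik}\delta_{jl}$,

$$Y/m\le2z^2+2m\|W_1'\|^2+m\|W_2\|^2 . \tag{21}$$

Interchanging the species only transposes these matrices.

### C. Generic channels

The following result of Haagerup and Thorbjørnsen is needed (Ref. [12], Theorem 3.3). Let $Z=\sum_jp_j\otimes g_j$, where the $g_j$ are independent $m\times m$ matrices with independent complex Gaussian entries of variance $1/m$. Suppose $\|\sum p_j^\dagger p_j\|\le q\le1$ and $\|\sum p_jp_j^\dagger\|\le1$. Then

$$\mathbb E\,e^{tZ^\dagger Z}\le\exp\left[(1+\sqrt q)^2t+(1+q)^2t^2/m\right],\qquad0\le t\le m/2 . \tag{22}$$

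A uniformly random $\mathcal R$ is spanned by independent matrices $G^A$ with complex Gaussian entries of variance $1/m^2$. We may assume $r\le m$ and $m$ large. Constants in this subsection are absolute.

The singular values of an $n_1\times n_2$ standard Gaussian matrix, $n_1\ge n_2$, lie within $C(\sqrt{n_2}+v)$ of $\sqrt{n_1}$ with probability at least $1-2e^{-v^2}$ [13]. The Gram matrix $\Gamma_{AB}={\rm tr}\,G^{A\dagger}G^B$ thus obeys

$$\|\Gamma-1\|\lesssim m^{-1/2} \tag{23}$$

except with probability $2e^{-m}$. An orthonormal basis is $\Phi=G\Gamma^{-1/2}$.

*Condition (A).* There is nothing to prove for $N_b=0$ or $N_b=m$. Otherwise put $q=(N_b+1)/m$ and $\ell=q\ln(e/q)\le1$.

Build $L_G$ from $G$ instead of $\Phi$. Extend the channel index to $m$ values, which can only increase its norm. Then $L_G^\dagger$ has the form of $Z$, with $p_j=b_j/\sqrt m$ acting on the sector with $N_b+1$ particles. It acts on a space of dimension

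$$m\binom m{N_b+1}\le m^{-2}e^{4m\ell}.$$

Take the trace of Eq. (22) at $t=m\sqrt\ell/2$. Markov's inequality gives

$$\|L_G\|^2\le(1+\sqrt q)^2+10\sqrt\ell$$

except with probability $m^{-2}$.

Passing from $G$ to $\Phi$ multiplies this bound by $1+O(m^{-1/2})$, by Eq. (23). Both $\sqrt\ell$ and $m^{-1/2}$ are $\lesssim(N_b/m)^{2/5}$. Summing the failure probabilities over sectors and species proves (A) with an absolute $K$, except with probability $O(1/m)$.

*Condition (B).* The argument is Gaussian decoupling, as used by Pisier for quantum expanders [14]. Let $P(G,G')$ denote either $\sum G^A\otimes\bar G'^A$ or $\sum G^A\otimes G'^{A\dagger}$, with $G'$ an independent copy of $G$.

The matrices $G_\pm=(G\pm G')/\sqrt2$ are again independent copies, and

$$P(G,G)-P(G',G')=P(G_+,G_-)+P(G_-,G_+).$$

By Jensen's inequality, every $L^p$ norm of $\|P(G,G)-\mathbb EP(G,G)\|$ is at most twice that of $\|P(G,G')\|$.

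Let $w$ be the larger of $\|\sum G'^AG'^{A\dagger}\|$ and $\|\sum G'^{A\dagger}G'^A\|$. These are squared norms of $m\times rm$ Gaussian matrices, so $(\mathbb Ew^m)^{1/m}\lesssim z$.

Condition on $G'$ and take the trace of Eq. (22) with $q=1$ and $t=m/2$. This gives

$$\left(\mathbb E\|P(G,G')\|^{2m}\right)^{1/m}\lesssim z/m .$$

Both centred sums therefore have norm $\lesssim\sqrt{z/m}$, except with probability $2^{-m}$. The mean of the first sum is the term removed in $W_1'$. The mean of the second has norm $z/m$.

Replacing $G$ by $\Phi$ inserts $\Gamma^{-1}$ between the two factors. Viewed as a row times $\Gamma^{-1}-1$ times a column, the correction has norm $\lesssim zm^{-1/2}$, again up to an exponentially small probability.

Equation (21) now gives $Y\lesssim zm$. Since $K$ is absolute, Theorem 1 applies for all $z$ below an absolute $z_0$. This proves (i).

### D. Explicit channels

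Two families satisfy the criterion without any randomness.

First, suppose $\|\Phi^A\|^2\le\kappa/m$ for all $A$. Then $X\le r\kappa N_b/m$, and Eq. (20) gives $Y\le2r^2\kappa^2$. For fixed $r$ and $\kappa$, the gas is therefore stable once $m$ is large.

An example is two species of spin $F$, resonant only in total spin $S$. Each $\Phi^A$ has at most one nonzero entry per row and column. The symmetry of the Clebsch-Gordan coefficients bounds its square by $(2S+1)/(2F+1)$. Hence, for each $S$, all sufficiently large $F$ are stable.

Second, let $\lambda_+\ge0$ bound the eigenvalues of $X$ with one extra particle of either species. Then $X\le\lambda_+N_b$. If $\lambda_+m\le1$, (A) holds with $K=1$, and $Y\le2\lambda_+m^2$. The gas is thus stable whenever $\lambda_+m$ is below an absolute constant.

Independent two-component gases have $\lambda_+=0$. Their stability therefore survives every sufficiently small mixing of the channels, including at $z=1$.

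## V. FINITE SCATTERING LENGTHS

A scattering length $a_s$ in the resonant channels corresponds to the coupling $1/U'=1/U-1/8\pi a_s$. For $a_s<0$ the attraction is weaker, and Eq. (5) holds unchanged.

For $a_s\gg1$ the additional energy is at least $-Ca_s^{-1}\sum_x|\chi|^2$. Since $\epsilon^2e^{-2t\epsilon}\lesssim s^{-2}$, one has $\sum_x|\alpha_s\Psi|^2\lesssim s^{3/2}N$. Summing the first inequality of Eq. (18) over sites and using Eq. (17),

$$\sum_x|\chi|^2\lesssim\tau^{1/2}\langle H\rangle+\tau^{-1/2}N .$$

Choosing $\tau$ as a small multiple of $a_s^2$ gives

$$H_{a_s}\ge\tfrac12H-CN/a_s^2 . \tag{24}$$

Under the conditions of Theorem 1, the binding energy per particle is thus at most a fixed multiple of the dimer energy. It does not grow as $R\to0$, and adding particles never causes collapse to the scale $R$.

## VI. SUMMARY

The energy of a multichannel Fermi gas at infinite scattering length has been written as a sum of squares minus an exchange term. A comparison of length scales shows that the squares control the exchange under two single-site conditions. This extends the stability theorem for two components [4] to gases with attractive atom-dimer exchange and an extensive number of channels.

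For generic channels, two qualitative predictions of Eq. (1) are thereby established uniformly in $\nu$. The energy per particle is positive and of order $E_F$ for $z\le z_0$, and the lattice gas collapses for $z\ge1.39$. The location of the transition between these values remains open. So does the convergence of $E/NE_F$ as $k_FR\to0$ for these gases.
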